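\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{\mathsf{Isom}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Lcon}{\Lambda^{\rm con}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of rigidity for PS-systems]{A short proof of measurable boundary rigidity for Patterson--Sullivan systems}
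\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short, self-contained proof of Kim and Zimmer's extension of Tukia's rigidity theorem to Patterson--Sullivan systems. The proof rests on two elementary facts: (1) translating any pulled-back shadow by one fixed finite set of group elements covers the boundary, in both systems simultaneously; and (2) a set of conical points of positive measure nearly fills some shadow. It needs no Shadow Lemma, no differentiation theorem, and no ergodicity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A discrete group $\Ga < \Isom(\Hb^n)$ acts conformally on the sphere at infinity of real hyperbolic space. Its Patterson--Sullivan measures of dimension $\delta$ are the probability measures on this sphere for which each $\ga \in \Ga$ has Jacobian $\abs{\ga'}^\delta$. Tukia showed that Mostow rigidity persists in infinite covolume when it is formulated in terms of these measures.

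\begin{theorem}[{\cite[Thm. 3C]{Tukia}, in the form of \cite[Thm. 1.1]{KZ}}]\label{thm:Tukia}
Consider Zariski dense discrete groups $\Ga_i < \Isom(\Hb^{n_i})$, $i=1,2$, with Patterson--Sullivan measures $\mu_i$ of dimensions $\delta_i$. Assume that
\begin{itemize}
\item the Poincar\'e series of $\Ga_1$ diverges at $\delta_1$, and
\item $\rho : \Ga_1 \to \Ga_2$ is a surjective homomorphism admitting an equivariant measurable injection $f$ between the spheres at infinity, defined $\mu_1$-a.e.
\end{itemize}
Then either $f_*\mu_1 \perp \mu_2$, or $n_1 = n_2$ and $\rho$ is the restriction of an isomorphism between the full isometry groups.
\end{theorem}

The case $n_1=n_2$, $\delta_1=\delta_2$ is due to Sullivan \cite{Sullivan}, and Yue \cite{Yue} treated the other rank one symmetric spaces. Higher rank versions, with continuous boundary maps, were obtained by Kim--Oh \cite{KO}, Kim \cite{Kim}, and Blayac--Canary--Zhu--Zimmer \cite{BCZZ}. Kim--Zimmer \cite{KZ} then proved an axiomatic version, which applies to random walks, Teichm\"uller spaces, and higher rank symmetric spaces alike. It is also an input to their later work on strict convexity of critical exponents \cite{KZ2}.

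The purpose of this paper is to give a simpler proof of the theorem of Kim--Zimmer, under the same hypotheses. We first state it and then compare the two arguments.

\subsection{Patterson--Sullivan systems}

The following notions are from \cite{KZ}. Fix a compact metric space $M$ and a group $\Ga < \mathsf{Homeo}(M)$. A \emph{coarse-cocycle} is a function $\sigma : \Ga \times M \to \Rb$ for which $\sigma(\alpha\beta,x) - \sigma(\alpha,\beta x) - \sigma(\beta,x)$ is uniformly bounded. A \emph{coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta \ge 0$} is a $\Ga$-quasi-invariant Borel probability measure $\mu$ on $M$ such that, for some $C \ge 1$ and all $\ga \in \Ga$,
\begin{equation}\label{eqn:PS}
C^{-1} e^{-\delta\sigma(\ga,x)} \le \frac{d\ga^{-1}_*\mu}{d\mu}(x) \le C e^{-\delta\sigma(\ga,x)} \quad \text{for $\mu$-a.e. } x.
\end{equation}

Suppose that each $\ga \in \Ga$ is also given a \emph{magnitude} $\norm{\ga}_\sigma \in \Rb$ and non-empty open sets $\Oc_R(\ga) \subset M$, $R > 0$, its \emph{shadows}. We write
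$$
U_R(\ga) := \ga^{-1}\Oc_R(\ga)
$$
for the pulled-back shadow. We call a compact set $Z \subset M$ \emph{exceptional} if it is a Hausdorff limit of sets $M \smallsetminus U_{R_n}(\ga_n)$ with $\ga_n \in \Ga$ and $R_n \to +\infty$.

\begin{definition}\label{defn:PS}
With these data, $(M,\Ga,\sigma,\mu)$ is a \emph{PS-system of dimension $\delta$} if:
\begin{enumerate}[label=(PS\arabic*)]
\item\label{PS1} Each function $\sigma(\ga,\cdot)$ is $\mu$-essentially bounded.
\item\label{PS2} Given $R>0$, there is $C>0$ with $\abs{\sigma(\ga,x) - \norm{\ga}_\sigma} \le C$ for every $\ga \in \Ga$ and $\mu$-a.e. $x \in U_R(\ga)$.
\item\label{PS3} No exceptional set contains a $\Ga$-orbit.
\end{enumerate}
A \emph{hierarchy} is a non-increasing family $\Hs = \{\Hs(R)\}_{R \ge 0}$ of subsets of $\Ga$. The system is \emph{well-behaved} with respect to $\Hs$ if moreover:
\begin{enumerate}[label=(PS\arabic*)]
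\setcounter{enumi}{3}
\item\label{PS4} $\Ga$ is countable, and each sublevel set of $\norm{\cdot}_\sigma$ in $\Hs(0)$ is finite.
\item\label{PS5} If $Z$ is exceptional, $x \in Z$, and $S \subset \Ga$ is finite, then $\Ga x \not\subset \bigcup_{s \in S} sZ$.
\item\label{PS6} For $\ga \in \Hs(0)$, the shadow $\Oc_R(\ga)$ is non-decreasing in $R$.
\item\label{PS7} Given $R>0$, there are $R', C>0$ such that
$$
\Oc_R(\beta) \subset \Oc_{R'}(\alpha) \quad \text{and} \quad \abs{\norm{\beta}_\sigma - \norm{\alpha}_\sigma - \norm{\alpha^{-1}\beta}_\sigma} \le C
$$
whenever $\alpha,\beta \in \Hs(R)$ satisfy $\norm{\alpha}_\sigma \le \norm{\beta}_\sigma$ and $\Oc_R(\alpha)$ meets $\Oc_R(\beta)$.
\item\label{PS8} Given $R>0$, the following holds for $\mu$-a.e. $x$: if $\{\ga_n\} \subset \Hs(R)$ is escaping and $x \in \Oc_R(\ga_n)$ for all $n$, then $\diam \Oc_R(\ga_n) \to 0$.
\end{enumerate}
\end{definition}

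Here a sequence is \emph{escaping} if it takes each value only finitely often. The \emph{conical limit set} $\Lcon(\Hs)$ is the union of the sets $g\bigcap_{n \ge 1}\Oc_R(\ga_n)$ over all $g \in \Ga$, all $R>0$, and all escaping sequences with $\ga_n \in \Hs(n)$.

\begin{theorem}[{Kim--Zimmer \cite[Thm. 7.1]{KZ}; see Theorem~\ref{thm:main} below}]\label{thm:main intro}
For $i=1,2$, let $(M_i,\Ga_i,\sigma_i,\mu_i)$ be a PS-system of dimension $\delta_i$. Assume that
\begin{itemize}
\item the first system is well-behaved with respect to a hierarchy $\Hs$ satisfying $\mu_1(\Lcon(\Hs)) = 1$, and
\item $\rho : \Ga_1 \to \Ga_2$ is a surjective homomorphism and $f : M_1 \to M_2$ is a $\rho$-equivariant measurable injection, defined $\mu_1$-a.e.
\end{itemize}
Then either $f_*\mu_1 \perp \mu_2$, or
$$
\sup_{\ga \in \Ga_1} \abs{\delta_1\norm{\ga}_{\sigma_1} - \delta_2\norm{\rho(\ga)}_{\sigma_2}} < +\infty.
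$$
\end{theorem}

\subsection{Comparison with the original proof}

As in \cite{KZ}, we pull $\mu_2$ back by $f$ and show that its density $h$ with respect to $\mu_1$ is bounded away from $0$ and $+\infty$. The simplification lies in how this bound is reached and used.

The argument in \cite[Sect. 3, 5--7]{KZ}, which is the only proof we know of in this generality, follows a sequence of shadows shrinking to a typical point. For this it develops a Shadow Lemma, a maximal inequality, a Lebesgue differentiation theorem, and ergodicity of $\mu_1$. It then proves a second Shadow Lemma and a second differentiation theorem for ``mixed shadows,'' and uses a diagonal extraction to find a finite cover adapted to the chosen sequence.

We make the choices in the opposite order. A single compactness argument gives a finite set $F \subset \Ga_1$ and a radius $R$ which work for \emph{every} $\ga \in \Ga_1$: the $F^{-1}$-translates of $U_R(\ga) \times U_R(\rho(\ga))$ cover $M_1 \times M_2$ (Lemma~\ref{lem:cover}). Consequently the values of $h$ on all of $M_1$ can be read off, up to a common factor and bounded multiplicative error, from its values on any one shadow. It is then enough to find shadows, located anywhere, on most of which $h$ is comparable to $1$. A finite covering argument supplies these (Lemma~\ref{lem:full}). Once $h$ is bounded, so is the common factor, and that is the theorem. None of the intermediate results listed in the previous paragraph is needed.

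\begin{remark}
Besides the plan of bounding $h$, we borrow the following ideas. No result from these sources is assumed.
\begin{itemize}
\item The way \ref{PS3} and \ref{PS5} are combined at the end of the proof of Lemma~\ref{lem:cover} is that of \cite[Lem. 3.3]{KZ}, and the change of variables in Lemma~\ref{lem:transfer} is a variant of \cite[Lem. 7.4]{KZ}.
\item Asking for one finite set that serves all group elements is in the spirit of the lemma of Abels--Margulis--Soifer \cite{AMS} and its simultaneous version by Kassel--Potrie \cite{KP}.
\item Lemma~\ref{lem:full} adapts the familiar proof that porous sets are null, with the finite Vitali selection of \cite[Lem. 7.3]{Rudin}. Vitali arguments for shadows appear in \cite{Roblin,BCZZ,KZ}.
\item Magnifying a region on which a measurable function is nearly constant is a classical device in this subject, used in particular by Tukia \cite{Tukia}.
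\end{itemize}
\end{remark}

\section{Preliminaries}

\subsection{Standard facts}

Let $M$ be a compact metric space, and write $\Nc_r(K)$ for the open $r$-neighborhood of $K \subset M$. Every sequence of compact subsets of $M$ has a Hausdorff convergent subsequence, where the empty set is allowed and is isolated. If $Z_n \to Z$, $x_n \to x$, and $x_n \in Z_n$ for infinitely many $n$, then $x \in Z$.

For finite Borel measures on $M$ we use the Lebesgue--Radon--Nikodym theorem, inner regularity, and Lusin's theorem. The last says that a measurable map into a separable metric space is continuous on compact sets of measure arbitrarily close to full \cite[Thm. 17.12]{Kechris}.

\subsection{Distortion}

Integrating Equation~\eqref{eqn:PS} over a set $A$ turns \ref{PS1} and \ref{PS2} into the following estimates. The cocycle plays no further role.

\begin{observation}\label{obs:distortion}
Let $(M,\Ga,\sigma,\mu)$ be a PS-system of dimension $\delta$.
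\begin{enumerate}
\item For each $g \in \Ga$ there is $C_g \ge 1$ such that, for all Borel $A \subset M$,
$$
C_g^{-1}\mu(A) \le \mu(gA) \le C_g\,\mu(A).
$$
\item For each $R>0$ there is $C_R \ge 1$ such that, for all $\ga \in \Ga$ and all Borel $A \subset U_R(\ga)$,
$$
C_R^{-1} e^{-\delta\norm{\ga}_\sigma}\mu(A) \le \mu(\ga A) \le C_R\, e^{-\delta\norm{\ga}_\sigma}\mu(A).
$$
\end{enumerate}
\end{observation}

\subsection{Conical points}

In a well-behaved PS-system, let $L_R$ be the Borel set of points lying in $\Oc_R(\ga)$ for infinitely many $\ga \in \Hs(R)$. If $\ga_n \in \Hs(n)$ is escaping and $R \ge r$, then $\bigcap_n \Oc_r(\ga_n) \subset L_R$, by \ref{PS6} and because $\ga_n \in \Hs(R)$ for $n \ge R$. Hence, for any $R_0 > 0$,
\begin{equation}\label{eqn:conical}
\Lcon(\Hs) \subset \bigcup_{R \in \mathbb{N},\, R \ge R_0} \ \bigcup_{g \in \Ga} gL_R.
\end{equation}

\section{Two properties of shadows}

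In this section we prove the two lemmas behind the theorem. The first is purely topological.

\begin{lemma}[Uniform covering]\label{lem:cover}
Let $(M_i,\Ga_i,\sigma_i,\mu_i)$, $i=1,2$, be PS-systems, the first of them well-behaved, and let $\rho : \Ga_1 \to \Ga_2$ be a surjective homomorphism. There are a finite set $F \subset \Ga_1$ and $R_0>0$ such that: for all $R \ge R_0$, $\ga \in \Ga_1$, and $(x,y) \in M_1 \times M_2$, some $g \in F$ satisfies
$$
gx \in U_R(\ga) \quad \text{and} \quad \rho(g)y \in U_R(\rho(\ga)).
$$
\end{lemma}

\begin{proof}
Exhaust $\Ga_1$ by finite sets $F_1 \subset F_2 \subset \cdots$. If the lemma fails, there are $R_n \ge n$, $\ga_n \in \Ga_1$, and $(x_n,y_n) \in M_1 \times M_2$ such that
$$
gx_n \in M_1 \smallsetminus U_{R_n}(\ga_n) \quad \text{or} \quad \rho(g)y_n \in M_2 \smallsetminus U_{R_n}(\rho(\ga_n))
$$
for every $g \in F_n$. Along a subsequence, $(x_n,y_n) \to (x,y)$ and the two displayed complements converge to exceptional sets $Z_1$ and $Z_2$. For fixed $g$, one of the two alternatives occurs infinitely often. Thus
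\begin{equation}\label{eqn:alternative}
gx \in Z_1 \quad \text{or} \quad \rho(g)y \in Z_2 \qquad \text{for every } g \in \Ga_1.
\end{equation}

By \ref{PS3} and the surjectivity of $\rho$, the open sets $\rho(s)(M_2 \smallsetminus Z_2)$, $s \in \Ga_1$, cover $M_2$. Let $S \subset \Ga_1$ index a finite subcover. For each $g \in \Ga_1$ there is $s \in S$ with $\rho(s^{-1}g)y \notin Z_2$, and then $s^{-1}gx \in Z_1$ by Equation~\eqref{eqn:alternative}. So the orbit $\Ga_1x$ meets $Z_1$ and lies in $\bigcup_{s \in S} sZ_1$, contrary to \ref{PS5}.
\end{proof}

The second lemma says that a subset of $L_R$ of positive measure nearly fills some shadow.

\begin{lemma}[Nearly full shadows]\label{lem:full}
Let $(M,\Ga,\sigma,\mu)$ be a well-behaved PS-system of dimension $\delta$ and let $R>0$. If $E \subset L_R$ is Borel and $\mu(E)>0$, then
$$
\inf_{\ga \in \Ga} \mu\left(U_R(\ga) \smallsetminus \ga^{-1}E\right) = 0.
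$$
\end{lemma}

\begin{proof}
Denote the infimum by $\eta$ and let $R'$ be given by \ref{PS7}. Choose a compact set $K \subset E$ of positive measure all of whose points satisfy \ref{PS8} for $R$.

Fix $r>0$. Each point of $K$ lies in a shadow $\Oc_R(\ga) \subset \Nc_r(K)$ with $\ga \in \Hs(R)$, and finitely many of these shadows cover $K$. Go through them in order of non-decreasing magnitude, keeping a shadow exactly when it is disjoint from those already kept. This gives disjoint shadows $\Oc_R(\alpha)$, $\alpha \in J$. Every shadow of the cover meets a kept one of no larger magnitude, so $K \subset \bigcup_{\alpha \in J}\Oc_{R'}(\alpha)$ by \ref{PS7}. Observation~\ref{obs:distortion}(2), applied first to $U_{R'}(\alpha)$ and then to $U_R(\alpha) \smallsetminus \alpha^{-1}E$, yields
\begin{align*}
\eta\,\mu(K) \le C_{R'}\sum_{\alpha \in J} \eta\, e^{-\delta\norm{\alpha}_\sigma}
&\le C_{R'}C_R \sum_{\alpha \in J}\mu\left(\Oc_R(\alpha) \smallsetminus E\right) \\
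&\le C_{R'}C_R\, \mu\left(\Nc_r(K) \smallsetminus K\right).
\end{align*}
As $K$ is closed, the last term tends to $0$ with $r$. Hence $\eta = 0$.
\end{proof}

\section{The rigidity theorem}

We now prove Theorem~\ref{thm:main intro}, in the following form.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:main intro}, assume that $f_*\mu_1$ and $\mu_2$ are not singular. Then the function
$$
D(\ga) := \delta_1\norm{\ga}_{\sigma_1} - \delta_2\norm{\rho(\ga)}_{\sigma_2}
$$
is bounded on $\Ga_1$.
\end{theorem}

\subsection{The density}

Since $\Ga_1$ is countable and $\mu_1$ is quasi-invariant, every $\mu_1$-conull set contains a $\Ga_1$-invariant conull Borel set. Let $Y$ be such a set on which $f$ is defined, injective, and equivariant. To \emph{shrink} $Y$ means to replace it by a smaller set of the same kind.

By Lusin's theorem, we can shrink $Y$ into a countable union of compact sets on each of which $f$ is continuous and injective, hence a homeomorphism onto a compact set. Then $f|_Y$ is Borel and has Borel images of Borel sets. By injectivity,
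$$
\nu(A) := \mu_2(f(A \cap Y))
$$
is a finite Borel measure on $M_1$. Shrink $Y$ again to discard a $\mu_1$-null set carrying the singular part of $\nu$, and define $\nu$ using this new $Y$. Now
$$
d\nu = h\,d\mu_1
$$
for a Borel function $h : M_1 \to [0,+\infty)$, and further shrinking does not change $\nu$.

The measure $\nu$ is non-zero, because $f_*\mu_1$ is carried by $f(Y)$ and is not singular to $\mu_2$. It is $\Ga_1$-quasi-invariant, because
\begin{equation}\label{eqn:equivariance}
\nu(\ga A) = \mu_2(\rho(\ga)f(A)) \quad \text{for all } \ga \in \Ga_1 \text{ and Borel } A \subset Y.
\end{equation}
Fix $F$ and $R_0$ as in Lemma~\ref{lem:cover}. Since $\nu \ll \mu_1$ is carried by $\Lcon(\Hs)$, Equation~\eqref{eqn:conical} and quasi-invariance let us fix $R \ge R_0$ with
\begin{equation}\label{eqn:positive}
\int_{L_R} h\,d\mu_1 = \nu(L_R) > 0.
\end{equation}

\begin{lemma}\label{lem:transfer}
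After shrinking $Y$, there is $C \ge 1$ such that: for all $\ga \in \Ga_1$ and $x \in Y$, some $g \in F$ satisfies $gx \in U_R(\ga)$ and
\begin{equation}\label{eqn:transfer}
C^{-1}h(\ga gx) \le e^{D(\ga)}h(x) \le C\,h(\ga gx).
\end{equation}
\end{lemma}

\begin{proof}
For $\ga \in \Ga_1$ and $g \in F$, put
$$
W_{\ga,g} := \{x \in Y : gx \in U_R(\ga) \text{ and } \rho(g)f(x) \in U_R(\rho(\ga))\}.
$$
By Lemma~\ref{lem:cover}, $Y = \bigcup_{g \in F}W_{\ga,g}$ for every $\ga$. Write $\asymp$ for equality up to a multiplicative constant depending only on $F$, $R$, and the two systems. For Borel $A \subset W_{\ga,g}$, Observation~\ref{obs:distortion} in each system and Equation~\eqref{eqn:equivariance} give
$$
\mu_1(\ga gA) \asymp e^{-\delta_1\norm{\ga}_{\sigma_1}}\mu_1(A)
\quad \text{and} \quad
\nu(\ga gA) \asymp e^{-\delta_2\norm{\rho(\ga)}_{\sigma_2}}\nu(A).
$$
Therefore
$$
e^{-\delta_1\norm{\ga}_{\sigma_1}}\int_A h(\ga gx)\,d\mu_1(x) \asymp \int_{\ga gA} h\,d\mu_1 \asymp e^{-\delta_2\norm{\rho(\ga)}_{\sigma_2}}\int_A h\,d\mu_1.
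$$
As $A$ is arbitrary, Equation~\eqref{eqn:transfer} holds $\mu_1$-a.e. on $W_{\ga,g}$, with $C$ independent of $\ga$ and $g$. Shrink $Y$ to avoid the countably many null sets where it fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Equation~\eqref{eqn:positive}, we may enlarge $C$ so that
$$
E := \{x \in Y \cap L_R : C^{-1} \le h(x) \le C\}
$$
has positive $\mu_1$-measure. Let $0 < \epsilon < \mu_1(E)$. By Lemma~\ref{lem:full} and Observation~\ref{obs:distortion}(1), there is $\alpha \in \Ga_1$ for which the set
$$
B := \bigcup_{g \in F} g^{-1}\left(U_R(\alpha) \smallsetminus \alpha^{-1}E\right)
$$
satisfies $\mu_1(B) < \epsilon$. If $x \in Y \smallsetminus B$ and $g$ is given by Lemma~\ref{lem:transfer} for $\alpha$ and $x$, then $\alpha gx \in E$. So Equation~\eqref{eqn:transfer} shows that
$$
C^{-2} \le e^{D(\alpha)}h \le C^2 \quad \text{on } Y \smallsetminus B.
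$$
Since $\mu_1(B) < \mu_1(E)$, we can evaluate this at a point of $E$ and find $C^{-3} \le e^{D(\alpha)} \le C^3$. Thus
\begin{equation}\label{eqn:bounded}
C^{-5} \le h \le C^5
\end{equation}
on $Y \smallsetminus B$. The constant $C$ does not depend on $\epsilon$, so Equation~\eqref{eqn:bounded} holds $\mu_1$-a.e., and after a last shrinking it holds on all of $Y$.

Finally, let $\ga \in \Ga_1$ be arbitrary and apply Lemma~\ref{lem:transfer} at any $x \in Y$. Both $x$ and $\ga gx$ lie in $Y$, so Equations~\eqref{eqn:transfer} and~\eqref{eqn:bounded} give $\abs{D(\ga)} \le 11\log C$. \qed

\begin{remark}
The proof does not use the coarse-cocycle relation, the finiteness condition in \ref{PS4}, or the estimate involving $\norm{\alpha^{-1}\beta}_\sigma$ in \ref{PS7}. Theorem~\ref{thm:main intro} therefore remains true without them.
\end{remark}

\begin{thebibliography}{BCZZ24}

\bibitem[AMS95]{AMS}
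H.~Abels, G.~A. Margulis, and G.~A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[BCZZ24]{BCZZ}
P.-L. Blayac, R.~Canary, F.~Zhu, and A.~Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem[KP25]{KP}
F.~Kassel and R.~Potrie, \emph{A simultaneous Abels--Margulis--Soifer lemma}, arXiv:2508.08111.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem[Kim24]{Kim}
D.~M. Kim, \emph{Conformal measure rigidity and ergodicity of horospherical foliations}, arXiv:2404.13727.

\bibitem[KO23]{KO}
D.~M. Kim and H.~Oh, \emph{Conformal measure rigidity for representations via self-joinings}, arXiv:2302.03539.

\bibitem[KZ25]{KZ}
D.~M. Kim and A.~Zimmer, \emph{Rigidity for Patterson--Sullivan systems with applications to random walks and entropy rigidity}, arXiv:2505.16556.

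\bibitem[KZ26]{KZ2}
D.~M. Kim and A.~Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.

\bibitem[Rob03]{Roblin}
T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. (N.S.) \textbf{95} (2003).

\bibitem[Rud87]{Rudin}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[Sul82]{Sullivan}
D.~Sullivan, \emph{Discrete conformal groups and measurable dynamics}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 57--73.

\bibitem[Tuk89]{Tukia}
P.~Tukia, \emph{A rigidity theorem for M\"obius groups}, Invent. Math. \textbf{97} (1989), 405--431.

\bibitem[Yue96]{Yue}
C.~Yue, \emph{Mostow rigidity of rank 1 discrete groups with ergodic Bowen--Margulis measure}, Invent. Math. \textbf{125} (1996), 75--102.

\end{thebibliography}

\end{document}
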